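\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\irep}{\underline{\mathrm{Re}}\mathrm{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}

\title{Weyl Modules at the Critical Level in Complex Rank}
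\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove the Frenkel--Gaitsgory theorem on critical-level Weyl modules in Deligne's categories of general linear, orthogonal, and symplectic type, at every non-integer rank. The endomorphisms of a Weyl module form a polynomial algebra generated by Segal--Sugawara operators, and the module is free over this algebra with simple fibers. We obtain a hook length formula for the characters of the simple modules and describe every block of graded modules of finite length. The proof compares the order of vanishing of the Shapovalov determinant with the rank of a Poisson bracket on the center. It also applies to all Weyl modules of $\widehat{\fr{gl}}_{m|n}$ with typical highest weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Weyl modules at the critical level are the building blocks of the unramified local geometric Langlands correspondence. Let $\fr g$ be a simple Lie algebra, and let $\VV_\lambda$ be the critical-level $\widehat{\fr g}$-module induced from the finite-dimensional simple module $V_\lambda$. Frenkel and Gaitsgory proved in \cite{FG1} that the Feigin--Frenkel center surjects onto $\End(\VV_\lambda)$, that this algebra is the polynomial ring of functions on a space of monodromy-free opers, and that $\VV_\lambda$ is free over it. In \cite{FG2} they described the category of spherical modules in terms of opers. A consequence, studied further in \cite{AM}, is the character formula for the graded simple quotient $\LL_\lambda$:
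\begin{equation}
\ch\LL_\lambda=\ch\VV_\lambda\cdot
\frac{\prod_{r\geq1}(1-q^r)^{\rk\fr g}}{\prod_{\alpha>0}(1-q^{\langle\lambda+\rho,\alpha^\vee\rangle})}
\end{equation}

Etingof \cite{Et} introduced affine Lie algebras in Deligne's categories $\irep(\GL_t)$, $\irep(\Or_t)$, $\irep(\Sp_t)$ and raised the problem of understanding their simple highest weight modules. Pakharev \cite{Pa} studied the analogue of the Weyl--Kac formula. At the critical level, Riesen \cite{Ri} determined the center of the vacuum module, and Feigin, Rybnikov, and Uvarov \cite{FRU} studied no-monodromy conditions for the Gaudin model. Here we solve the problem at the critical level for all Weyl modules and all $t\notin\Z$.

For transcendental $t$, statements in bounded degree can be read off from large integer rank. This does not reach the algebraic values of $t$, where a module could acquire extra singular vectors. The proof in \cite{FG1} does not carry over either, since it uses Drinfeld--Sokolov reduction, and the Lie algebras in Deligne's categories have no principal nilpotent element. We therefore give a different proof. Its outcome is as follows.
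\begin{enumerate}
\item We determine the endomorphism algebra and all simple quotients of every Weyl module.
\item We compute the characters of the graded simple modules.
\item We identify each block of graded modules of finite length with a category of modules over a polynomial ring.
\end{enumerate}

The same proof works for typical Weyl modules of $\widehat{\fr{gl}}_{m|n}$. For affine Lie superalgebras, the case of Verma modules with generic critical highest weight was treated by Gorelik \cite{Go}. We make no claim about Deligne's categories at integer rank, or about atypical weights.

\subsection*{The determinant side}
Moving the level away from its critical value defines a Jantzen filtration on a Weyl module. We compute the sum of the characters of its terms from the Laplacian on the Chevalley--Eilenberg complex. The answer is a form of the sum formulas of Jantzen \cite{Ja} and Kac--Kazhdan \cite{KK} in which Adams operations replace roots. It is governed by a sequence of integers $d_1,d_2,\dots$.

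\subsection*{The oper side}
The same deformation defines a Poisson bracket on the center, which pairs central elements of degrees $-r$ and $r$. We show that this pairing is given by a Bezoutian and has rank $d_r$. The center therefore accounts for the whole Jantzen filtration. Segal--Sugawara operators were used to study generic Verma modules by Hayashi \cite{Ha} and Goodman--Wallach \cite{GW}, and the Jantzen filtration by Ku \cite{Ku} and Gorelik \cite{Go}. The link between the Poisson bracket and self-extensions comes from \cite{FT,FG2}.

\subsection*{Main theorems}
Write $h_r(\lambda)$ for the number of boxes of a partition $\lambda$ with hook length $r$. We consider a category $\cC$, its Lie algebra $\fr g$, a simple object $V\in\cC$, and integers $d_r=d_r(V)$ for $r\geq 1$, in the following three cases.
\begin{itemize}
\item[(a)] $\cC=\irep(\GL_t)$ with $t\in\C\setminus\Z$, and $V=V_\lambda$ for a pair of partitions $\lambda=(\lambda^+,\lambda^-)$. Here $d_r=r+h_r(\lambda^+)+h_r(\lambda^-)$.
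\item[(b)] $\cC=\irep(\Sp_t)$ or $\irep(\Or_t)$ with $t\in\C\setminus\Z$, and $V=V_\lambda$ for a partition $\lambda$. Here $d_r=\lfloor r/2\rfloor+h_r(\lambda)$.
\item[(c)] $\cC$ is the category of finite-dimensional weight modules of $\fr{gl}_{m|n}$, and $V=V_\lambda$ is typical. Here $d_r$ is $m+n$ minus the number of positive even roots $\alpha$ with $\langle\lambda+\rho,\alpha^\vee\rangle=r$.
\end{itemize}

\begin{theorem}[Frenkel--Gaitsgory Theorem in Complex Rank]\label{thm:main}
In each of the cases \textup{(a)--(c)}, the critical-level Weyl module $\VV_\lambda$ has the following properties.
\begin{enumerate}
\item $\End(\VV_\lambda)$ is a polynomial algebra with $d_r$ generators in degree $r$ for each $r\geq1$. The generators are linear combinations of Fourier modes of Segal--Sugawara fields.
\item $\VV_\lambda$ is free over $\End(\VV_\lambda)$. Its fibers at the $\C$-points of this algebra are simple and pairwise non-isomorphic, and they are all of its simple quotients.
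\item The graded simple quotient $\LL_\lambda$ is the fiber at the origin, and:
\begin{equation}
\ch\LL_\lambda=\ch\VV_\lambda\cdot\prod_{r\geq1}(1-q^r)^{d_r}
\end{equation}
\end{enumerate}
\end{theorem}

In Deligne's categories this gives a hook length formula in the Grothendieck ring:
\begin{equation}
\ch\LL_\lambda=[V_\lambda]\cdot\ch\LL_{\varnothing}\cdot\prod_{\square\in\lambda}\bigl(1-q^{h(\square)}\bigr)
\end{equation}

Let $\cO_\lambda$ be the category of graded critical-level modules of finite length whose composition factors are degree shifts of $\LL_\lambda$. Let $A_\lambda$ be the polynomial algebra with $d_r$ generators in each of the degrees $r$ and $-r$, for all $r\geq1$.

\begin{theorem}[Spherical Blocks]\label{thm:blocks}
In each of the cases \textup{(a)--(c)}, $\cO_\lambda$ is equivalent to the category of finite-dimensional graded $A_\lambda$-modules on which the generators act nilpotently. In cases \textup{(a)} and \textup{(b)}, the category of all graded critical-level modules of finite length is $\bigoplus_\lambda\cO_\lambda$.
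\end{theorem}

\subsection*{Organization of the paper}
Section \ref{sec:background} sets up the modules and the Poisson bracket. Section \ref{sec:jantzen} proves the sum formula, and Section \ref{sec:pairing} computes the rank of the Poisson pairing. Theorems \ref{thm:main} and \ref{thm:blocks} are proved in Sections \ref{sec:proof} and \ref{sec:blocks}.

\section{Categorical Background}\label{sec:background}

\subsection{Interpolation}
We use the following standard facts about Deligne's categories \cite{De,CW,Et}.

The categories are defined over $\C[T]$ and specialize at $T=N$ to the representations of the classical group. Throughout, $N$ is a large integer, which is even in the symplectic case. A morphism over $\C[T]$ that vanishes in all these specializations is zero. We call this the \emph{interpolation principle}. An identity proved in this way holds at every $T=t$. In the general linear case it also holds for $\fr{gl}_{m|n}$, through the tensor functor at $T=m-n$.

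For $t\notin\Z$ the categories are semisimple. Multiplicities in tensor products and Schur functors do not depend on $t$, and they agree with those at large $N$.

The categories $\irep(\Or_t)$ and $\irep(\Sp_{-t})$ differ only by a sign in the braiding of two odd tensor powers of the generator. Their Lie algebras correspond and lie in the even part, so their module theories coincide. Transposing a partition preserves its hook lengths. Hence \emph{in case \textup{(b)} we may assume that $\cC=\irep(\Sp_t)$}. We refer to cases (a) and (c) as Type $A$, and to case (b) as Type $C$.

Let $B$ be the trace form in Type $A$ and half the trace form in Type $C$. In finite rank the standard weights $\varepsilon_i$ are then orthonormal. Every object of $\cC$ carries a canonical action of $\fr g$, and we denote the Casimir operator of $B$ by $\Omega$. In Deligne's categories it acts on $V_\mu$ by a scalar of the form:
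\begin{equation}\label{eq:casimir}
\Omega_\mu(t)=|\mu|\,t+c_\mu,\qquad c_\mu\in\Z
\end{equation}
Here $|\mu|$ is the total number of boxes.

\subsection{Weyl Modules}
Let $\kappa$ be a formal parameter. Let $\widehat{\fr g}_\kappa$ be the affinization of $\fr g$ over $\C[[\kappa]]$ for the form $-\frac12\mathrm{Kil}+\kappa B$, with the central term acting by $1$. The critical level is $\kappa=0$, and we indicate it by dropping the subscript. Give $\fr gz^{-j}$ degree $j$, and set:
\begin{equation}
\fr n=z^{-1}\fr g[z^{-1}],\qquad \fr n_+=z\fr g[z]
\end{equation}

A \emph{graded module} is a $\widehat{\fr g}$-module $X=\bigoplus_{e\in\Z}X_e$ such that $X_e\in\cC$, $X_e=0$ for $e\ll0$, and $\fr g$ acts canonically. Its character is $\ch X=\sum_e[X_e]q^e$. We write $X\langle j\rangle$ for $X$ with all degrees raised by $j$.

The Weyl module $\VV_\kappa=U(\fr n)\otimes V[[\kappa]]$ is induced from $V$, placed in degree $0$. Let $\VV'_\kappa$ be the corresponding graded coinduced module. It is cofree over $\fr n_+$ and has the same character. The identity of $V$ extends to the Shapovalov map:
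\begin{equation}
S:\VV_\kappa\rightarrow\VV'_\kappa
\end{equation}
At $\kappa=0$ every nonzero graded submodule of $\VV'$ contains $V$. Thus the image of $\VV$ in $\VV'$ is its unique graded simple quotient $\LL$.

\begin{definition}[Jantzen Filtration]
For $i\geq0$, let $J^i\subset\VV$ be the reduction of $S^{-1}(\kappa^i\VV'_\kappa)$ modulo $\kappa$. In particular, $\VV/J^1=\LL$.
\end{definition}

\subsection{Central Elements}
Let $\cU_\kappa$ be the degreewise completion of $U(\widehat{\fr g}_\kappa)$ with respect to the left ideals generated by the parts of $U(\fr n_+)$ of large negative degree. By the PBW theorem it is topologically free over $\C[[\kappa]]$. Its reduction $\cU$ acts on every graded module.

A \emph{central element} is a homogeneous morphism $u:\mathbf1\rightarrow\cU$ that commutes with $\widehat{\fr g}$. The PBW theorem provides a lift $\tilde u:\mathbf1\rightarrow\cU_\kappa$ of the same degree. This defines a continuous derivation of $\cU$ which kills $\fr g$:
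\begin{equation}\label{eq:derivation}
\delta_u=\kappa^{-1}[\tilde u,-]\pmod\kappa
\end{equation}
If $v$ is central, then $\{u,v\}=\delta_u(v)$ is central and does not depend on the lift.

A central element $u$ acts on $\LL$ by a scalar $\chi(u)$, which is zero unless $\deg u=0$. We will use three further observations.
\begin{itemize}
\item If $\deg u=0$, then $u$ acts on $\VV$ by $\chi(u)$.
\item If $\deg u<0$, then $u$ kills $\VV$, since it kills the generating object $V$.
\item If $\deg u>0$, then $u$ kills $\VV'$, since its image is a graded submodule not containing $V$.
\end{itemize}

\section{The Jantzen Sum Formula}\label{sec:jantzen}

\subsection{A Formula in Terms of Adams Operations}
Let $\Omega_V$ be the eigenvalue of $\Omega$ on $V$. Taking the generalized eigenspace of $\Omega$ for this eigenvalue is an exact functor, and we write $\pr$ for the induced projection of the Grothendieck group of $\cC$. Let $\psi^r$ denote the Adams operations.

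\begin{prop}\label{prop:adams}
We have:
\begin{equation}
\sum_{i\geq1}\ch J^i=\ch U(\fr n)\cdot\sum_{r\geq1}\frac{q^r}{1-q^r}\,\pr\bigl([V]\,\psi^r[\fr g]\bigr)
\end{equation}
\end{prop}

\begin{proof}
Fix $e>0$, and let $C^p$ be the part of $\Lambda^p\fr n\otimes\VV_\kappa$ of total degree $e$. Identify $\fr n$ with the graded dual of $\fr n_+$ by means of $B$. Then $C^\bullet$ carries the homology differential $\partial$ of $\fr n$ and the cohomology differential $d$ of $\fr n_+$. With a suitable sign for $d$, the Laplacian formula of Kostant and Garland--Lepowsky reads:
\begin{equation}\label{eq:laplacian}
\Delta:=d\partial+\partial d=\kappa e-\tfrac12(\Omega-\Omega_V)
\end{equation}
For integrable modules in finite rank this is proved in \cite[Section 3.4]{Kum}; the center of $\fr{gl}_N$ contributes a Heisenberg factor, for which it is immediate. In a fixed degree, Weyl modules agree with integrable modules at large integer level, so \eqref{eq:laplacian} holds identically in $\kappa$. It holds for all finite-dimensional $V$, so it is an identity with coefficients in $U(\fr g)$, where $\Omega_V$ is read as the Casimir element. By the interpolation principle it holds in cases (a)--(c).

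The operator $\Delta$ becomes invertible after inverting $\kappa$. Hence $\VV_\kappa$ has no $\fr n_+$-invariants in positive degree, and $S$ is injective. Its cokernel $Q$ has finite length in each degree, and by the theory of elementary divisors $\ch Q=\sum_{i\geq1}\ch J^i$.

Put $\Lambda=\sum_p(-1)^p\ch\Lambda^p\fr n=(\ch U(\fr n))^{-1}$. The $\fr n_+$-cohomology of $\VV'_\kappa$ vanishes in positive total degree, so the long exact sequence gives:
\begin{equation}\label{eq:euler1}
\sum_p(-1)^p[H^p(C^\bullet,d)]=-[q^e]\bigl(\Lambda\cdot\ch Q\bigr)
\end{equation}

We now compute the left-hand side in a second way. The differential $\partial$ is independent of $\kappa$, and it is exact because $\VV$ is free over $U(\fr n)$. Its kernel in $C^p$ therefore has the form $Z^p[[\kappa]]$ with $Z^p\in\cC$, and there are exact sequences:
\begin{equation}\label{eq:cycles}
0\rightarrow Z^p[[\kappa]]\rightarrow C^p\xrightarrow{\ \partial\ }Z^{p-1}[[\kappa]]\rightarrow0
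\end{equation}
Give $E^p=(Z^p\oplus Z^{p-1})[[\kappa]]$ the acyclic differential $(a,b)\mapsto(0,a)$. The map $(a,b)\mapsto a+db$ is a morphism of complexes $E^\bullet\rightarrow(C^\bullet,d)$. Since $\partial db=\Delta b$, sequence \eqref{eq:cycles} shows that this map is injective, and that its cokernel in degree $p$ is the cokernel of $\Delta$ on $Z^{p-1}[[\kappa]]$. By \eqref{eq:laplacian}, the latter has class $\pr[Z^{p-1}]$. Comparing with \eqref{eq:euler1} and using \eqref{eq:cycles} once more, we get:
\begin{equation}
[q^e]\bigl(\Lambda\cdot\ch Q\bigr)=\sum_p(-1)^p\pr[Z^p]=-\sum_p(-1)^pp\,\pr[C^p/\kappa C^p]
\end{equation}
Finally, differentiate the identity $\sum_p(-s)^p\ch\Lambda^p\fr n=\exp(-\sum_{r}s^r\psi^r(\ch\fr n)/r)$ at $s=1$:
\begin{equation}
-\sum_p(-1)^pp\,\ch\Lambda^p\fr n=\Lambda\cdot\sum_{r\geq1}\frac{q^r}{1-q^r}\,\psi^r[\fr g]
\end{equation}
Since $\Lambda\cdot\ch\VV=[V]$ and $Q_0=0$, the proposition follows.
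\end{proof}

\subsection{Evaluating the Projection}
For a weight $\lambda$ of $\fr{gl}_N$ put $l_i=\lambda_i-i+1$. Suppose that $\lambda$ is given by a pair $(\lambda^+,\lambda^-)$ and that $N$ is large. The usual correspondence between hooks and moves of beads gives:
\begin{equation}\label{eq:beads}
\#\bigl\{i: l_i-r\notin\{l_1,\dots,l_N\}\bigr\}=r+h_r(\lambda^+)+h_r(\lambda^-)
\end{equation}
Here the upper end of the set $\{l_i\}$ contributes $h_r(\lambda^+)$, and the lower end contributes $r+h_r(\lambda^-)$.

\begin{lemma}\label{lem:projection}
In cases \textup{(a)--(c)} we have $\pr([V]\,\psi^r[\fr g])=d_r[V]$.
\end{lemma}

\begin{proof}
In cases (a) and (b) we compute multiplicities at large $N$. Let $\mathsf E(\nu)$ be the expression in Weyl's character formula, for an arbitrary integral weight $\nu$. Then:
\begin{equation}\label{eq:brauer}
[V_\lambda]\,\psi^r[\fr g]=\rk\fr g\cdot\mathsf E(\lambda)+\sum_\alpha\mathsf E(\lambda+r\alpha)
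\end{equation}
The Casimir eigenvalue of $\lambda+r\alpha$ exceeds that of $\lambda$ by:
\begin{equation}\label{eq:gap}
2r\Bigl((\lambda+\rho,\alpha)+\tfrac r2(\alpha,\alpha)\Bigr)
\end{equation}
This lies in $2r\Z$. It vanishes exactly when $\lambda+\rho+r\alpha$ is the reflection of $\lambda+\rho$ in $\alpha$, and in that case $\mathsf E(\lambda+r\alpha)=-\mathsf E(\lambda)$. So the coefficient of $[V_\lambda]$ in \eqref{eq:brauer} is:
\begin{equation}\label{eq:count}
\rk\fr g-\#\{\alpha>0:\langle\lambda+\rho,\alpha^\vee\rangle=r\}
\end{equation}
In case (a) this equals $d_r$ by \eqref{eq:beads}. In case (b), subtracting the roots $\varepsilon_i-\varepsilon_j$ from the rank leaves $r+h_r(\lambda)$. The roots $\varepsilon_i+\varepsilon_j$ with $i<j$ remove a further $\lfloor(r-1)/2\rfloor$, and the roots $2\varepsilon_i$ remove $1$. The result is again $d_r$.

Now let $\mu\neq\lambda$ occur in \eqref{eq:brauer}, so that $\mu+\rho$ is conjugate to some $\lambda+\rho+r\alpha$. We claim that $|\mu|-|\lambda|$ lies in $\{0,\pm2r\}$ in case (a), and in $\{0,\pm r,\pm2r\}$ in case (b).

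In case (a), two entries of $\lambda+\rho$ move by $r$ in opposite directions. They are not exchanged, so both land in unoccupied positions. Each move adds or removes $r$ boxes, which proves the claim.

In case (b), $|\mu|$ is the sum of the absolute values of the new entries, up to a constant. A moved entry that stays positive changes this sum by $\pm r$, or by $\pm2r$ if $\alpha$ is long. An entry that becomes negative is small, so its new absolute value was already occupied. If it was occupied by the same entry, the sum does not change. Otherwise it was occupied by the other moved entry. That entry is then small as well, and regularity forces the two to be exchanged up to signs, giving $\mu=\lambda$. This proves the claim.

By \eqref{eq:casimir}, $\Omega_\mu(T)-\Omega_\lambda(T)=(|\mu|-|\lambda|)T+c$ for a constant $c$. Its value at $T=N$ is a nonzero element of $2r\Z$. Since $N$ is even in case (b), the claim gives $c\in2r\Z$. Hence this polynomial is nonzero and any root of it is an integer. As $t\notin\Z$, we conclude that $\pr[V_\mu]=0$.

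In case (c), we use Kac's formula for typical characters \cite{Kac} in place of Weyl's. Then \eqref{eq:brauer} holds for characters, with an extra sign $(-1)^{r-1}$ on the odd roots. Each $\mathsf E(\nu)$ is an alternating sum of Verma characters with the same Casimir eigenvalue, so $\pr$ keeps exactly the terms for which \eqref{eq:gap} vanishes. Odd roots are isotropic, and typicality says that none of them contributes. The even roots give \eqref{eq:count}, which is $d_r$.
\end{proof}

\begin{corollary}[Sum Formula]\label{cor:sum}
In cases \textup{(a)--(c)}:
\begin{equation}
\sum_{i\geq1}\ch J^i=\ch\VV\cdot\sum_{r\geq1}\frac{d_rq^r}{1-q^r}
\end{equation}
\end{corollary}

\section{The Poisson Pairing on the Center}\label{sec:pairing}

\subsection{Segal--Sugawara Fields}
Put $M=T$ in Type $A$ and $M=T+1$ in Type $C$. At $T=N$, consider the Miura operator:
\begin{equation}
L=(\partial_z+u_M)\cdots(\partial_z+u_1)=\sum_{k\geq0}w_k(z)\partial_z^{M-k},
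\qquad zu_i=\sum_{j\in\Z}b_{i,j}z^{-j}
\end{equation}
In Type $C$ we impose $u_{i'}=-u_i$, where $i'=M+1-i$, and we extend weights by the rule $\lambda_{i'}=-\lambda_i$. We need the following known results.

\begin{theorem}[{\cite[Chapter 8]{Fr}, \cite[Chapters 13 and 15]{Mo}}]\label{thm:miura}
In finite rank, the affine Harish-Chandra map is a Poisson homomorphism from the center to functions of the $b_{i,j}$, with bracket:
\begin{equation}
\{b_{i,j},b_{k,l}\}=j\,\delta_{ik}\,\delta_{j+l,0},\qquad 1\leq i,k\leq\rk\fr g
\end{equation}
Each $w_k(z)$ is the image of the field of a Segal--Sugawara vector. A central element of degree zero acts on a highest weight vector of weight $\lambda$ by the value of its image at $b_{i,j}=\delta_{j,0}\lambda_i$.
\end{theorem}

\begin{theorem}[{\cite[Section 5.3]{Ri}}]\label{thm:riesen}
For fixed $k$, these Segal--Sugawara vectors are the specializations at large $N$ of a single morphism $\mathbf1\rightarrow U(\fr n)$ with coefficients in $\C[T]$.
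\end{theorem}

In Type $C$, the reference \cite{Ri} treats even $k$. Since $L$ is skew-adjoint, each odd coefficient is a $\C[M]$-linear combination of derivatives of the even ones, so the statement holds for all $k$.

By the interpolation principle, the Fourier modes of these fields are central in all our cases. For $\fr{gl}_{m|n}$ such elements were first constructed in \cite{MR}. We denote the modes by $w_{k,j}$, where $w_k(z)=\sum_jw_{k,j}z^{-j-k}$, so that $\deg w_{k,j}=-j$. We collect them in power series in $x^{-1}$:
\begin{equation}
G_j(x)=\sum_{k\geq0}\frac{w_{k,j}}{(x-M+1)\cdots(x-M+k)}
\end{equation}
Fix $r\geq1$, and define:
\begin{equation}
g(x)=\chi(G_0(x)),\qquad
R(x)=\frac{g(x-r)}{g(x)}\prod_{i=0}^{r-1}\frac{x-M-i}{x-i},\qquad
H(x,y)=\frac{R(x)-R(y)}{x-y}
\end{equation}
We also write $\bar y=M-1+r-y$.

\subsection{The Bracket as a Bezoutian}

\begin{prop}\label{prop:bracket}
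We have:
\begin{equation}\label{eq:bracket}
\chi\bigl(\{G_r(x),G_{-r}(y-r)\}\bigr)=\frac{g(x)g(y-r)}{R(y)}\cdot
\begin{cases}
H(x,y)&\text{in Type }A\\
H(x,y)+R(y)H(x,\bar y)&\text{in Type }C
\end{cases}
\end{equation}
In Type $C$ we also have $R(y)R(\bar y)=1$.
\end{prop}

\begin{proof}
A central element of degree zero acts on $V\subset\VV$ through an invariant element of $U(\fr g)$. Coefficient by coefficient, the assertions are therefore identities in $U(\fr g)$ over $\C[T]$. It is enough to check them at large $T=N$ on all highest weights $\lambda$.

Let $\theta=z\partial_z$, and write $(x)_M=x(x-1)\cdots(x-M+1)$. Then:
\begin{equation}
z^ML=(\theta-M+1+zu_M)\cdots(\theta-1+zu_2)(\theta+zu_1)=\sum_jz^{-j}F_j(\theta)
\end{equation}
where $F_j(x)=(x)_MG_j(x)$. With $l_i=\lambda_i-i+1$ and $f(x)=\prod_{i=1}^M(x+l_i)$, this gives:
\begin{equation}\label{eq:finiteR}
g(x)=\frac{f(x)}{(x)_M},\qquad R(x)=\frac{f(x-r)}{f(x)}
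\end{equation}

For the moment treat all the $u_i$ as independent. At the point $b_{i,j}=\delta_{j,0}\lambda_i$, the relevant partial derivatives are:
\begin{align}
p_i(x):=\frac{\partial F_r(x)}{\partial b_{i,r}}&=\prod_{k>i}(x-r+l_k)\prod_{k<i}(x+l_k)\\
q_i(y):=\frac{\partial F_{-r}(y-r)}{\partial b_{i,-r}}&=\prod_{k>i}(y+l_k)\prod_{k<i}(y-r+l_k)
\end{align}
Since $(x-r+l_i)(y+l_i)-(x+l_i)(y-r+l_i)=r(x-y)$, the following sum telescopes:
\begin{equation}\label{eq:telescope}
r\sum_{i=1}^Mp_i(x)q_i(y)=\frac{f(x-r)f(y)-f(x)f(y-r)}{x-y}=f(x)f(y)H(x,y)
\end{equation}
In Type $A$ this is $\chi(\{F_r(x),F_{-r}(y-r)\})$, by Theorem \ref{thm:miura}.

In Type $C$ the bracket is instead:
\begin{equation}
r\sum_{i\leq N/2}(p_i-p_{i'})(q_i-q_{i'})=r\sum_{i=1}^Mp_iq_i-r\sum_{i=1}^Mp_iq_{i'}
\end{equation}
Here $M$ is odd and $l_i+l_{i'}=1-M$. It follows that $q_{i'}(y)=q_i(\bar y)$, $f(\bar y)=-f(y-r)$, and $f(\bar y-r)=-f(y)$. Thus $R(y)R(\bar y)=1$, and by \eqref{eq:telescope} the bracket equals $f(x)f(y)\bigl(H(x,y)+R(y)H(x,\bar y)\bigr)$.

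In both types, dividing by $(x)_M(y-r)_M$ gives \eqref{eq:bracket}.
\end{proof}

\begin{lemma}\label{lem:degree}
The series $R(x)$ is a rational function. Its degree is $d_r$ in Type $A$, and $r+2h_r(\lambda)$ in Type $C$.
\end{lemma}

\begin{proof}
Consider cases (a) and (b), putting $\lambda^+=\lambda^-=\lambda$ in case (b). Interpolating \eqref{eq:finiteR} gives:
\begin{equation}\label{eq:g}
g(x)=\prod_{i\geq1}\frac{x+\lambda_i^+-i+1}{x-i+1}\cdot\prod_{j\geq1}\frac{x-M-\lambda_j^-+j}{x-M+j}
\end{equation}
Hence $R(x)=R^+(x)R^-(x-M)$, where the rational functions $R^\pm$ do not depend on $M$ and have all their zeros and poles in $\Z$. There is no cancellation between the two factors if $M\notin\Z$, or if $M$ is a large integer. So the degree is the same in these two situations. In the second one it is given by \eqref{eq:finiteR} and \eqref{eq:beads}.

In case (c), write the highest weight as $(\lambda_1,\dots,\lambda_m\,|\,\lambda'_1,\dots,\lambda'_n)$. Put $a_i=\lambda_i-i+1$ and $a'_j=j-m-\lambda'_j$. We claim that:
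\begin{equation}\label{eq:superR}
R(x)=\prod_{i=1}^m\frac{x-r+a_i}{x+a_i}\cdot\prod_{j=1}^n\frac{x+a'_j}{x-r+a'_j}
\end{equation}
By the interpolation principle, $G_0(x)$ acts on the Schur functor $S_\nu(\C^{m|n})$ by the product of $(x+c+1)/(x+c)$ over the contents $c$ of $\nu$. Suppose that $\nu_m\geq n\geq\nu_{m+1}$. Then the highest weight has $\lambda_i=\nu_i$ and $\lambda'_j=\nu^{\mathsf t}_j-m$. Telescoping along the first $m$ rows and the remaining $n$ columns gives \eqref{eq:superR}. These highest weights are Zariski dense, and the coefficients of $R$ are polynomial in the highest weight, so the claim follows.

The $a_i$ are distinct, as are the $a'_j$, and typicality means that $a_i\neq a'_j$ for all $i,j$. The only cancellations in \eqref{eq:superR} therefore come from pairs with $a_i-a_k=r$ or $a'_j-a'_k=r$. These are the even roots counted in the definition of $d_r$.
\end{proof}

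\begin{definition}[Dual System]
A dual system for $V$ is a family of central elements $x_a,y_a$ with $\deg y_a=-\deg x_a>0$ and $\chi(\{x_a,y_b\})=\delta_{ab}$, such that exactly $d_r$ of the $y_a$ have degree $r$.
\end{definition}

\begin{corollary}\label{cor:dual}
There is a dual system consisting of linear combinations of the modes $w_{k,j}$.
\end{corollary}

\begin{proof}
We must show that the matrix of coefficients of \eqref{eq:bracket} has rank $d_r$. Multiplying by an invertible series in one variable does not change this rank.

Write $R=P_1/P_2$, with $P_1,P_2$ coprime and monic of degree $D$. Their Bezoutian is:
\begin{equation}
\beta(x,y)=\frac{P_1(x)P_2(y)-P_2(x)P_1(y)}{x-y}=P_2(x)P_2(y)H(x,y)
\end{equation}
It has degree less than $D$ in each variable. Its $D\times D$ coefficient matrix is invertible, because $P_1$ and $P_2$ are coprime. So the rank is $D$ in Type $A$.

In Type $C$, the relation $R(y)R(\bar y)=1$ gives $P_2(\bar y)=(-1)^DP_1(y)$. Therefore:
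\begin{equation}
P_2(x)P_2(y)\bigl(H(x,y)+R(y)H(x,\bar y)\bigr)=\beta(x,y)+(-1)^D\beta(x,\bar y)
\end{equation}
The rank is thus the dimension of the $(-1)^D$-eigenspace of the reflection $y\mapsto\bar y$ on polynomials of degree less than $D$. This dimension is $\lfloor D/2\rfloor$. In both types, Lemma \ref{lem:degree} shows that the rank is $d_r$.
\end{proof}

\section{The Frenkel--Gaitsgory Theorem}\label{sec:proof}

Fix any dual system for $V$. Let $P$ be the polynomial algebra on the symbols $y_a$, acting on $\VV$ through the corresponding central elements, and let $\fr m\subset P$ be the ideal they generate.

\begin{lemma}\label{lem:free}
The natural surjection $P\otimes(\VV/\fr m\VV)\rightarrow\bigoplus_{i\geq0}\fr m^i\VV/\fr m^{i+1}\VV$ is an isomorphism.
\end{lemma}

\begin{proof}
Since $x_a$ kills $\VV$, the operator $\kappa^{-1}\tilde x_a$ preserves $\VV_\kappa$. Let $\nabla_a$ be its reduction modulo $\kappa$. On $\VV$ we have:
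\begin{equation}
[\nabla_a,y_b]=c_{ab},\qquad c_{ab}:=\{x_a,y_b\}
\end{equation}
The central element $c_{ab}$ acts on $\VV$ by zero if $\deg y_b<\deg y_a$, and by $\delta_{ab}$ if the degrees are equal. So the matrix $c$ is unitriangular on $\VV$, and we may put $D_a=\sum_b(c^{-1})_{ab}\nabla_b$. This sum is finite on each graded piece, because $\nabla_b$ lowers the degree by $\deg y_b$. The entries of $c^{-1}$ commute with every $y_b$, so $[D_a,y_b]=\delta_{ab}$.

It follows that $D_a$ maps $\fr m^i\VV$ into $\fr m^{i-1}\VV$, and that the induced map corresponds to $\partial/\partial y_a$. The kernel of the surjection is therefore stable under all $\partial/\partial y_a$. It is zero in polynomial degree $0$, so it vanishes by Euler's identity and induction on the polynomial degree.
\end{proof}

\begin{prop}\label{prop:jantzen}
For all $i\geq0$ we have $J^i=\fr m^i\VV$. In particular, $\VV/\fr m\VV=\LL$.
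\end{prop}

\begin{proof}
Since $y_a$ kills $\VV'$, we have $\tilde y_a\VV'_\kappa\subset\kappa\VV'_\kappa$. The map $S$ commutes with $\tilde y_a$, so $y_aJ^i\subset J^{i+1}$. Hence $\fr m^i\VV\subset J^i$. On the other hand, Lemma \ref{lem:free} gives:
\begin{equation}
\sum_{i\geq1}\ch\fr m^i\VV=\sum_{i\geq1}i\cdot\ch\bigl(\fr m^i\VV/\fr m^{i+1}\VV\bigr)=\ch\VV\cdot\sum_{r\geq1}\frac{d_rq^r}{1-q^r}
\end{equation}
By Corollary \ref{cor:sum} this equals $\sum_{i\geq1}\ch J^i$. Both sums are finite in each degree, so every inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the dual system of Corollary \ref{cor:dual}. Lemma \ref{lem:free} and Proposition \ref{prop:jantzen} show that $\VV$ is free over $P$, with fiber $\LL$ at the origin. This gives (3).

An endomorphism of $\VV$ is the same as a morphism $\phi:V\rightarrow\VV^{\fr n_+}$, and we may assume that $\phi$ is homogeneous. Suppose that it lands in $\fr m^i\VV$. Since $\LL^{\fr n_+}=V$, its class modulo $\fr m^{i+1}\VV$ is given by an element of $\fr m^i/\fr m^{i+1}$. We subtract this element and repeat. The process stops for degree reasons, so $\End(\VV)=P$. This gives (1).

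Now take the fiber of $\VV$ at any $\C$-point of $P$, and filter it by the images of $\bigoplus_{j\leq e}\VV_j$. By freeness, the associated graded module is $\LL$. A nonzero submodule of the fiber has a nonzero associated graded submodule, which must be all of $\LL$. So the fiber is simple. Different fibers are distinguished by the action of the central elements $y_a$. Conversely, the endomorphisms of a simple quotient of $\VV$ form a division algebra of at most countable dimension over $\C$. Hence $P$ acts on this quotient by scalars, and the quotient is a fiber. This gives (2).
\end{proof}

\section{The Spherical Blocks}\label{sec:blocks}

Keep the dual system fixed. Identify $A=A_\lambda$ with the polynomial algebra on the symbols $x_a,y_a$, and let $\fr a$ be the ideal they generate. Call a graded ideal of $A$ \emph{open} if it contains a power of $\fr a$ and all but finitely many generators.

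The algebra $A$ acts on every $X\in\cO_\lambda$, and $\Ann X$ is open. Indeed, $\fr a$ kills each composition factor of $X$, and $\Hom(X\langle j\rangle,X)=0$ for large $|j|$.

\begin{lemma}\label{lem:radical}
The radical of any $X\in\cO_\lambda$ is $\fr aX$.
\end{lemma}

\begin{proof}
It suffices to show that an extension killed by $\fr a$ splits:
\begin{equation}
0\rightarrow\LL\langle j\rangle\rightarrow X\rightarrow\LL\rightarrow0
\end{equation}
Suppose that $j\geq0$. The object $V$ is projective in $\cC$, by semisimplicity or by typicality \cite{Kac}. It therefore lifts to $X_0$, which is killed by $\fr n_+$. The resulting map $\VV\rightarrow X$ kills $\fr m\VV$, so by Proposition \ref{prop:jantzen} it splits the extension.

For $j<0$ we use duality. The rule $\xi z^k\mapsto-\xi z^{-k}$ defines an anti-automorphism $\vartheta$ of $\cU_\kappa$. It makes the graded dual of a module into a module, and the dual of $\LL$ is the simple module attached to $V^*$. We have $d_r(V^*)=d_r(V)$ and $\{\vartheta y_a,\vartheta x_b\}=\vartheta\{x_b,y_a\}$. So the pairs $(\vartheta y_a,\vartheta x_a)$ form a dual system for $V^*$, and they kill the dual of $X$. Proposition \ref{prop:jantzen} holds for any dual system, so after a shift the first case applies to the dual extension.
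\end{proof}

\begin{lemma}\label{lem:enough}
Every open ideal contains $\Ann X$ for some $X\in\cO_\lambda$.
\end{lemma}

\begin{proof}
Let $u$ be a central element and let $X\in\cO_\lambda$. Take a variable $\epsilon$ of degree $-\deg u$ with $\epsilon^2=0$. The derivation \eqref{eq:derivation} gives an action of $\cU$ on $X\oplus\epsilon X$ through the homomorphism $1+\epsilon\delta_u$. Since $\delta_u$ kills $\fr g$, this is again an object of $\cO_\lambda$.

Iterate this construction, starting from $\LL$. For any generators $u_1,\dots,u_k$ of $A$, we obtain an object whose annihilator is killed by the functional:
\begin{equation}
A\rightarrow\C,\qquad v\mapsto\chi\bigl(\{u_1,\{u_2,\dots\{u_k,v\}\dots\}\}\bigr)
\end{equation}
In particular, this functional is nonzero on only finitely many monomials. By the Leibniz rule it vanishes on $\fr a^{k+1}$. On polynomials of polynomial degree $k$ it is a product of partial derivatives, where $x_a$ contributes $\partial/\partial y_a$ and $y_a$ contributes $-\partial/\partial x_a$.

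By induction on $k$, these functionals span all functionals supported on finitely many monomials. If $I$ is open, then $(A/I)^*$ lies in the span of finitely many of them. The direct sum of the corresponding objects has annihilator contained in $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:blocks}]
Let $I=\Ann X$ for some nonzero $X\in\cO_\lambda$, and let $\cO_I$ be the subcategory of objects killed by $I$. By Lemma \ref{lem:radical}, an object of $\cO_I$ with head $\LL$ has length at most $\dim A/I$. Choose one of maximal length and call it $\mathbb P_I$.

This object is projective in $\cO_I$. Indeed, given a surjection onto $\mathbb P_I$, a minimal subobject that still surjects has head $\LL$. By maximality of the length, it maps isomorphically. Hence the shifts of $\mathbb P_I$ are projective generators of $\cO_I$.

Let $E$ be the graded endomorphism algebra of $\mathbb P_I$. After subtracting a scalar, a homogeneous endomorphism has image in the radical $\fr a\mathbb P_I$. By projectivity it then lies in $\fr aE$. So $E=\C+\fr aE$, and since $\fr a$ acts nilpotently, $A/I\rightarrow E$ is surjective. It is also injective, because $X$ is a quotient of a sum of shifts of $\mathbb P_I$. Therefore $\bigoplus_j\Hom(\mathbb P_I\langle j\rangle,-)$ is an equivalence from $\cO_I$ to finite-dimensional graded $A/I$-modules.

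By Lemma \ref{lem:enough}, there is a decreasing sequence of such ideals $I_1\supset I_2\supset\cdots$ which is cofinal among the open ideals. Choose surjections $\mathbb P_{I_{k+1}}\rightarrow\mathbb P_{I_k}$. The direct limit of the corresponding functors is the required equivalence.

Finally, consider cases (a) and (b). A graded simple module is generated by its lowest piece, so it is a shift of some $\LL_\lambda$. In \eqref{eq:g}, the zeros and poles lying in $\Z$ determine $\lambda^+$, and those lying in $M+\Z$ determine $\lambda^-$. Thus the coefficients of $G_0(x)$ have different joint eigenvalues on different $\LL_\lambda$. Their generalized eigenspaces give the direct sum decomposition.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} T. Arakawa and F. Malikov, ``A chiral Borel--Weil--Bott theorem,'' \emph{Adv. Math.}, vol. 229, 2012.
\bibitem{CW} J. Comes and B. Wilson, ``Deligne's category $\mathrm{Rep}(GL_\delta)$ and representations of general linear supergroups,'' \emph{Represent. Theory}, vol. 16, 2012.
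\bibitem{De} P. Deligne, ``La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel,'' in \emph{Algebraic Groups and Homogeneous Spaces}, Tata Inst. Fund. Res., 2007.
\bibitem{Et} P. Etingof, ``Representation theory in complex rank, II,'' \emph{Adv. Math.}, vol. 300, 2016.
\bibitem{FRU} B. Feigin, L. Rybnikov, and F. Uvarov, ``Gaudin model and Deligne's category,'' \emph{Lett. Math. Phys.}, vol. 114, 2024.
\bibitem{Fr} E. Frenkel, \emph{Langlands Correspondence for Loop Groups}. Cambridge University Press, 2007.
\bibitem{FG1} E. Frenkel and D. Gaitsgory, ``Weyl modules and opers without monodromy,'' in \emph{Arithmetic and Geometry Around Quantization}, Progr. Math. 279, Birkh\"auser, 2010.
\bibitem{FG2} E. Frenkel and D. Gaitsgory, ``Local geometric Langlands correspondence: the spherical case,'' in \emph{Algebraic Analysis and Around}, Adv. Stud. Pure Math. 54, 2009.
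\bibitem{FT} E. Frenkel and C. Teleman, ``Self-extensions of Verma modules and differential forms on opers,'' \emph{Compos. Math.}, vol. 142, 2006.
\bibitem{GW} R. Goodman and N. Wallach, ``Higher-order Sugawara operators for affine Lie algebras,'' \emph{Trans. Amer. Math. Soc.}, vol. 315, 1989.
\bibitem{Go} M. Gorelik, ``On a generic Verma module at the critical level over affine Lie superalgebras,'' \emph{Int. Math. Res. Not.}, 2007.
\bibitem{Ha} T. Hayashi, ``Sugawara operators and Kac--Kazhdan conjecture,'' \emph{Invent. Math.}, vol. 94, 1988.
\bibitem{Ja} J. C. Jantzen, ``Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren,'' \emph{Math. Ann.}, vol. 226, 1977.
\bibitem{Kac} V. Kac, ``Representations of classical Lie superalgebras,'' in Lecture Notes in Math. 676, Springer, 1978.
\bibitem{KK} V. Kac and D. Kazhdan, ``Structure of representations with highest weight of infinite-dimensional Lie algebras,'' \emph{Adv. Math.}, vol. 34, 1979.
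\bibitem{Ku} J.-M. Ku, ``Structure of the Verma module $M(-\rho)$ over Euclidean Lie algebras,'' \emph{J. Algebra}, vol. 124, 1989.
\bibitem{Kum} S. Kumar, \emph{Kac--Moody Groups, Their Flag Varieties and Representation Theory}. Progr. Math. 204, Birkh\"auser, 2002.
\bibitem{Mo} A. Molev, \emph{Sugawara Operators for Classical Lie Algebras}. Math. Surveys Monogr. 229, Amer. Math. Soc., 2018.
\bibitem{MR} A. Molev and E. Ragoucy, ``The MacMahon Master Theorem for right quantum superalgebras and higher Sugawara operators for $\widehat{\fr{gl}}_{m|n}$,'' \emph{Mosc. Math. J.}, vol. 14, 2014.
\bibitem{Pa} A. Pakharev, ``Weyl--Kac character formula for affine Lie algebra in Deligne's category,'' arXiv preprint, 2019.
\bibitem{Ri} A. Riesen, ``Interpolating Feigin--Frenkel duality at the critical level to matrices of complex size,'' arXiv preprint, 2025.
\end{thebibliography}

\end{document}
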